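\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{\textbf{The Minimum Distance of a Typical\\ $\ell$-Complementary Code}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear code is $\ell$-complementary if it meets its dual in dimension $\ell$. We determine the asymptotic proportion of $\ell$-complementary $[n,k]_q$-codes with minimum distance below any given value. The result is a Poisson law with relative error $o(1)$. It is uniform in the length, the field, the distance and $\ell$, and it assumes only that $q^{k-1}\to\infty$. For fixed length it extends the density theorem of Gluesing-Luerssen and Ravagnani from self-orthogonal codes to all $\ell$, and it settles the self-dual case that they left open. For growing length it locates the threshold for the MDS property. As $q\to\infty$, uniformly in $n\ge5$ and $2\le k\le n-2$, the proportion of non-MDS codes is asymptotic to $1-\exp(-\binom nk/q)$, except that the exponent is halved for self-dual codes.
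\end{abstract}

\section{Introduction}

The \emph{hull} of a code $C\le\F_q^n$ is its intersection with its dual for the dot product. Prescribing the dimension $\ell$ of the hull gives several much studied families: \emph{LCD} codes \cite{Massey} for $\ell=0$, \emph{self-orthogonal} codes for $\ell=k=\dim C$, and \emph{self-dual} codes for $\ell=k=n/2$. Sendrier \cite{Sendrier} counted the codes with each hull dimension. Following \cite{GR}, we call them \emph{$\ell$-complementary}.

Gluesing-Luerssen and Ravagnani \cite{GR} asked whether a typical code of this kind has good distance. They treat self-orthogonal codes of fixed length as $q\to\infty$. For $4\le d<n$ and $k\le n-d+1$, they show that the proportion with minimum distance less than $d$ is asymptotic to
\begin{equation}\label{e-GR}
\binom n{d-1}q^{d+k-n-2},
\end{equation}
except possibly when $k=n/2$ and $d=n/2+1$ \cite[Thms.~6.4, 6.5]{GR}. That case concerns the self-dual codes that are not MDS, and there they obtain only bounds of order $q^{-2}$ and $q^{-1}$. Wang and Luo \cite{WL} give an analogue of \eqref{e-GR} for Hermitian self-orthogonal codes, again for fixed length. For long self-dual codes, averaging gives bounds of Gilbert--Varshamov type; see \cite{RS}.

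More is known for unrestricted codes. Hao, Huang, Livshyts and Tikhomirov \cite{HHLT} found the distribution of the minimum distance when $q$ is fixed and the rate stays away from $0$ and $1$. Appuswamy et al.\ \cite{App} showed that a random code is MDS with limiting probability $e^{-\lambda}$ if $\binom nk/q\to\lambda$ and $k/n\to0$, and Qiu \cite{Qiu} removed the restriction on the rate. These results give no information on a family as sparse as the self-dual codes. Three questions remain.
\begin{itemize}\setlength\itemsep{0em}
\item[(Q1)] What proportion of self-dual codes fails to be MDS over a large field?
\item[(Q2)] Does \eqref{e-GR} hold for the other values of $\ell$?
\item[(Q3)] What replaces \eqref{e-GR} when the length grows, with the field fixed or growing at any speed?
\end{itemize}

Theorem~\ref{T-main} answers all three. On each orbit of the orthogonal group, the proportion of codes with minimum distance at most $t$ is asymptotic to $1-e^{-\lambda}$, where $\lambda$ is the average number of codewords of weight at most $t$, up to scalars. There is exactly one exception: for self-dual codes and $t=n/2$ these words come in pairs, and $\lambda$ must be halved. In particular, the answer to (Q1) is $\frac12\binom n{n/2}q^{-1}$ for $n\ge6$. We do not estimate the rate of convergence, whereas \cite{HHLT} does so in its setting.

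Our proof replaces the M\"obius inversion of \cite{GR} with Witt's theorem and character sums over Gram matrices. From \cite{HHLT,Qiu} comes the principle that combinations of random low-weight words rarely have low weight. For fixed dimension we use a size-biased coupling, a standard device of Poisson approximation \cite{BHJ}.

\paragraph*{Outline.}
Section~\ref{S2} states the main theorem and collects facts on the orthogonal group. Section~\ref{S3} computes the expected number of low-weight words and bounds their correlations. The theorem is proved for fixed length in Section~\ref{S4}, for growing dimension in Section~\ref{S5}, and for long codes of fixed dimension in Section~\ref{S6}. Section~\ref{S7} derives explicit density formulas.

\section{$\ell$-Complementary Codes and the Orthogonal Group}\label{S2}

\begin{notation}
Let $V=\F_q^n$. The \textbf{norm} of $v\in V$ is $v\cdot v$, and $v$ is \textbf{isotropic} if its norm is zero. We write $\Sigma_q(n,k,\ell)$ for the set of $\ell$-complementary $[n,k]_q$-codes. Fix $C_0\in\Sigma_q(n,k,\ell)$, let $g$ be a uniformly random linear isometry of the dot product, and put $C=C_0g$. Thus $C$ is uniform on an orbit of the orthogonal group. The dot product has rank $a=k-\ell$ on $C$, and $a\ge2k-n$.

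Let $1\le t\le n-k$ and $z=n-t$. Let $W$ be the number of lines (one-dimensional subspaces) of $C$ spanned by words of weight at most $t$. Set $\varepsilon=1/2$ if $C$ is self-dual and $t=n/2$, and $\varepsilon=1$ otherwise. Finally, put
\[
\lambda=\varepsilon\,\E W,\qquad \Lambda_j=\binom nj(q-1)^{j-1}q^{k-n},\qquad \Lambda=\sum_{j=1}^t\Lambda_j .
\]
\end{notation}

By the Singleton bound, larger values of $t$ are of no interest. The value of $\lambda$ is computed in Lemma~\ref{L-first}; in most cases $\lambda\sim\varepsilon\Lambda$.

\begin{theorem}\label{T-main}
Along every sequence of data $(q,n,k,C_0,t)$ with $q^{k-1}\to\infty$ we have
\[
\PP\big(d(C)\le t\big)=(1+o(1))\,\big(1-e^{-\lambda}\big).
\]
If $\lambda$ has a finite limit, then $\varepsilon W$ converges in distribution to a Poisson variable with that mean.
\end{theorem}

It suffices to prove this along a subsequence of any given sequence. We therefore assume that $k\ge2$, that each of $q,n,k,t$ is constant or tends to infinity, and that $\lambda$ and $q\lambda$ converge in $[0,\infty]$. We pass to further subsequences without comment. The length $r$ of a tuple is always fixed. The letter $K$ denotes positive constants, which may depend on $r$ and on the subsequence. A quantity is \textbf{negligible} if it is $o(q^{-A})$ for every fixed $A$; for constant $q$ this just means $o(1)$. We abbreviate ``with probability $1-o(1)$'' to w.h.p.

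\begin{definition}
Let $J=\langle\one\rangle$ if $q$ is even, where $\one$ is the all-one vector, and let $J=0$ if $q$ is odd. A tuple $v=(v_1,\dots,v_r)$ is \textbf{free} if it is linearly independent modulo $J$. We write $\Gamma(v)$ for its Gram matrix and put $U=\langle v_1,\dots,v_r\rangle+J$. The numbers of free tuples with Gram matrix $\Gamma$ in $V$ and in $C_0$ are denoted by $N(\Gamma)$ and $N_0(\Gamma)$.
\end{definition}

For even $q$ we have $v\cdot v=(v\cdot\one)^2$, so every isometry fixes $\one$. The next lemma is a form of Witt's theorem; for even $q$ it goes back to Pless \cite{Pless}.

\begin{lemma}\label{L-Witt}
The orthogonal group is transitive on the free $r$-tuples with a given Gram matrix.
\end{lemma}

\begin{proof}
Witt's theorem \cite[Ch.~7]{Taylor} says that an isometry between subspaces extends to the whole space if the form is non-degenerate and either alternating, or symmetric with $q$ odd. This settles odd $q$.

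For even $q$, the map $f$ with $v_i\mapsto v_i'$ and $\one\mapsto\one$ is an isometry $U\to U'$. If $n$ is odd, then $V=J\perp J^\perp$ with $J^\perp$ symplectic, and we extend the restriction of $f$ to $U\cap J^\perp$. If $n$ is even, then $A(x,y)=x\cdot y+(x\cdot\one)(y\cdot\one)$ is a symplectic form preserved by $f$. An extension of $f$ preserving $A$ also preserves $A(x,\one)=x\cdot\one$, and hence the dot product.
\end{proof}

So if $x$ is a free tuple in $C_0$, then $xg$ is uniform among the free tuples with Gram matrix $\Gamma(x)$. For a free tuple $v$ it follows that
\begin{equation}\label{e-contain}
\PP(v\in C^r)=N_0(\Gamma(v))/N(\Gamma(v)).
\end{equation}

Let $\psi$ be the canonical additive character of $\F_q$ and let $R=\binom{r+1}2$. For an array $\Theta=(\theta_{ij})_{i\le j}\in\F_q^R$ put $\chi_\Theta(v)=\psi(\sum_{i\le j}\theta_{ij}\,v_i\cdot v_j)$. We call $\Theta$ \textbf{mixed} if $\theta_{ij}\ne0$ for some $i<j$.

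\begin{lemma}\label{L-char}
Let $D\le\F_q^m$ be a subspace on which the dot product has rank $b$, and let $x$ be uniform in $D^r$. Then $|\E\chi_\Theta(x)|\le q^{-b/2}$ if $\Theta$ is mixed, and also if $D=\F_q^m$ and $\Theta\neq0$. For $m\ge2r$, the number of $r$-tuples in $\F_q^m$ with a given Gram matrix, and the number of free ones, are both
\[
q^{rm-R}\big(1+O(q^{R-m/2})\big).
\]
\end{lemma}

\begin{proof}
For odd $q$, the argument of $\psi$ is a quadratic form of rank at least $b$ on $D^r$, and the bound is that for Gauss sums. For even $q$, as a function of $x_i$ the character is a constant times $\psi(x_i\cdot u)$, where $u=\sqrt{\theta_{ii}}\,\one+\sum_{j\ne i}\theta_{ij}x_j$ and $\theta_{ji}=\theta_{ij}$. Its average vanishes unless $u\in D^\perp$. If $\theta_{ij}\ne0$ for some $j\ne i$, this event has probability at most $q^{-b}$. If $\Theta$ is not mixed, $\theta_{ii}\ne0$ and $D=\F_q^m$, it is impossible. The counts follow by Fourier inversion, since the proportion of non-free tuples is at most $2q^{r-m}$.
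\end{proof}

\begin{lemma}\label{L-denom}
Let $(v,w)$ be a free $(r+1)$-tuple. Assume that $n\to\infty$, or that $r=1$ and $v,w$ have weight at most $t$. Then there are at least $q^{n-r-1}/K$ vectors $w'$ such that $(v,w')$ is free and has the same Gram matrix as $(v,w)$.
\end{lemma}

\begin{proof}
The number in question is $N(\Gamma(v,w))/N(\Gamma(v))$, so Lemma~\ref{L-char} covers $n\to\infty$. Let $r=1$. For even $q$, the vectors $w'$ are the elements of $w+U^\perp$ outside $U$, and these make up at least half of the coset.

For odd $q$, recall that a non-degenerate form in $m$ variables takes the value $\alpha$ on at least $q^{m-1}/K$ nonzero vectors if $m\ge3$, or if $m=2$ and either $\alpha\ne0$ or the form is hyperbolic \cite[Ch.~6]{LN}. If $v$ is not isotropic, we apply this to $v^\perp$. When $n=3$ we have $t=1$, so $w\in v^\perp$ and $\alpha\ne0$. If $v$ is isotropic, then $n\ge4$. Write $V=\langle v,v'\rangle\perp P$ with $v,v'$ a hyperbolic pair, and $w'=xv+\beta v'+p$ with $\beta=w\cdot v$ and $p\in P$. If $\beta\ne0$, then $p$ is arbitrary and determines $x$. If $\beta=0$, then $x$ is arbitrary and $p\ne0$ has prescribed norm. For $n=4$ the plane $P$ has discriminant $-1$, so it is hyperbolic.
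\end{proof}

\section{Low-Weight Codewords}\label{S3}

Let $V_T$ be the set of vectors with support exactly $T$. Let $P_j(\alpha)$ be the proportion of vectors of weight $j$ that have norm $\alpha$, and put
\[
\pi(\alpha)=q^{-k}\,|\{x\in C_0\setminus J\mid x\cdot x=\alpha\}|,\qquad \tau_j=q\sum_{\alpha\in\F_q}P_j(\alpha)\pi(\alpha).
\]
By \eqref{e-contain} and Lemma~\ref{L-char}, uniformly for $1\le|T|=j\le t$,
\begin{equation}\label{e-first}
\E|V_T\cap C|=(1+o(1))\,\tau_j|V_T|q^{k-n},\qquad\text{and so}\qquad \E W=(1+o(1))\sum_{j=1}^t\tau_j\Lambda_j .
\end{equation}

\begin{lemma}\label{L-first}\
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] We have $P_j(\alpha)\le2/(q-1)$ and $\tau_j\le4$.
\item[(b)] If $q\to\infty$, then $\tau_j\to1$ uniformly for $j\ge3$. If $q\ge4$, then $\tau_j\to1$ as $j\to\infty$.
\item[(c)] Let $q\to\infty$. Then $\tau_2\to1$, unless $a=0$ and $q$ is odd; in that case $\tau_2\to2$ for $q\equiv1$ and $\tau_2=0$ for $q\equiv3\pmod4$. If all words of $C$ are isotropic, then $\tau_1=0$. If $a=1$ and $q$ is odd, then $\tau_1\to2$ or $\tau_1=0$, according as the nonzero norms in $C$ are squares or not. Otherwise $\tau_1\to1$.
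\item[(d)] If $\tau_t>0$, then $\E W\asymp\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), fix all nonzero entries but one. For (b), note that $\sum_\alpha\pi(\alpha)\to1$. A sum of three squares takes each value $q^2+O(q)$ times, so $qP_3(\alpha)\to1$ uniformly as $q\to\infty$. For $j>3$, the distribution $P_j$ is an average of translates of $P_3$. For constant $q\ge4$ and $s\ne0$, the average of $\psi(sy^2)$ over $y\neq0$ has modulus less than $1$. Hence $P_j$ tends to the uniform distribution.

For (c), we have $qP_2(\alpha)\to1$ for $\alpha\ne0$. The limit of $qP_2(0)$ is $1$, $2$ or $0$ for $q$ even, $q\equiv1$ or $q\equiv3\pmod 4$, respectively. Also $\pi(0)\le2/q$ unless all words of $C$ are isotropic. Finally, $P_1$ is uniform on the nonzero squares, and for odd $q$ and $a\ge2$ the words whose norm is a nonzero square have proportion $1/2+o(1)$.

We turn to (d), using $\Lambda_{j-1}/\Lambda_j=j/((n-j+1)(q-1))$. For $q\to\infty$ it follows from (a)--(c). Let $q$ be constant, so that $k,n\to\infty$. By Warning's theorem \cite[Ch.~6]{LN}, a quadratic equation in $k$ variables that has a solution has at least $q^{k-2}$. So $\pi(0)$ and all nonzero $\pi(\alpha)$ are at least $1/K$, and hence $\tau_t\ge1/K$. If $t$ is constant, then $\Lambda\sim\Lambda_t$. If $t\to\infty$ and $q\ge4$, we use (b). If $q\le3$, the norm equals the weight modulo $q$, so $\tau_j\ge1/K$ whenever $q\mid j$. The claim follows because $\Lambda_j=O(\Lambda_{j+1})$ for $j\le0.9n$, while larger weights contribute $o(\Lambda)$.
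\end{proof}

We now reduce Theorem~\ref{T-main} to a statement without $\varepsilon$. We may assume $\E W>0$.

Suppose first that $q$ is constant. If $\varepsilon=1/2$, the proof above shows that $\tau_j\ge1/K$ for some $j\in\{t-2,t-1,t\}$. Then $\E W\to\infty$, and the factor $\varepsilon$ is irrelevant. So we may disregard $\varepsilon$ and decrease $t$ until $\tau_t>0$. If $q\to\infty$, then $\tau_t>0$ already, by (b) and (c).

The \textbf{paired case} is the case where $\varepsilon=1/2$ and $q\to\infty$. There, let $|S|=n/2$. The code $C$ has a nonzero word supported in $S$ if and only if its projection to $S^c$ is not bijective. This holds if and only if $C^\perp=C$ has a nonzero word supported in $S^c$.

\begin{notation}
Let $B$ be the set of nonzero vectors of weight at most $t$, subject in the paired case to the further condition that the last coordinate is zero. Put $X=|B\cap C|/(q-1)$.
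\end{notation}

By the above, $X>0$ if and only if $d(C)\le t$. In the paired case the words of weight less than $t$ contribute $O(\Lambda/q)$ to $\E W$, so $\E X\sim\E W/2$. If there are no such words, each $t$-set supports at most one line, and $X=W/2$. Thus it suffices to prove the theorem for $X$ in place of $\varepsilon W$. \emph{Until the end of Section~\ref{S6} we write $\lambda=\E X$.} Then $\lambda\asymp\Lambda\asymp|B|q^{k-n-1}$. The extra condition in the paired case depends only on the support and keeps at least half of the vectors. It therefore does not affect statements about supports that hold w.h.p.

We have $\PP(X>0)\le\min\{1,\lambda\}$. For any random variable $Y$ with $0\le Y\le X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e-CS}
\PP(X>0)\ge(\E Y)^2/\E(XY).
\end{equation}

\begin{lemma}\label{L-pairs}
For a free pair $v,w\in B$ we have $\PP(v,w\in C)\le Kq\,\PP(v\in C)\PP(w\in C)$. The expected number of non-free pairs of distinct lines counted by $X$ is at most $Kq^{3-k}\lambda^2$. In particular, Theorem~\ref{T-main} holds if $q\lambda\to0$.
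\end{lemma}

\begin{proof}
We have $N_0(\Gamma(v,w))\le N_0(v\cdot v)N_0(w\cdot w)$. By Lemmas~\ref{L-char} and~\ref{L-denom} we also have $N(\Gamma(v,w))\ge N(v\cdot v)N(w\cdot w)/(Kq)$. Now apply \eqref{e-contain}.

A non-free pair is spanned by $v$ and $v+c\one$ with $c\ne0$ and $q$ even. Let $\mu=\PP(\Bin(n,1/q)\ge z)$, so that $\mu\asymp q^{1-k}\lambda$. For a uniform vector, the events of having at least $z$ entries equal to $0$ and at least $z$ entries equal to $c$ are negatively correlated. So each $c$ admits at most $q^n\mu^2$ vectors $v$. As $\PP(v\in C)\le Kq^{k-n+1}$, the expectation is at most $Kq^{k+1}\mu^2$, as claimed.

Together these bounds give $\E X^2\le\lambda+Kq\lambda^2$, and \eqref{e-CS} with $Y=X$ proves the last assertion.
\end{proof}

From now on we assume $q\lambda\ge1/K$. The next lemma shows where the extra factor $q$ in Lemma~\ref{L-pairs} comes from.

\begin{lemma}\label{L-ext}
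Let $q\to\infty$, and assume $r=1$ or $n\to\infty$. Condition on $xg=v$, where $x$ is a free $r$-tuple in $C_0$ and $v\in B^r$. Let $1\le|T|\le t$, and let $U_T$ consist of the vectors of $U$ that vanish on $T$. If $|T|\ge2r+1$, or if $r=1$ and $|T|=\wt(v)$, then the conditional expectation of $|(V_T\cap C)\setminus U|$ is at most
\[
K\,|V_T|\,q^{k-n}\,|U_T\cap C^\perp| .
\]
\end{lemma}

Note that $U\cap C^\perp$ is determined by $x$ and $v$.

\begin{proof}
Fix one code $C$ compatible with the conditioning, and choose $c\in C$ and $w\in V_T$ uniformly. By Lemmas~\ref{L-Witt} and~\ref{L-denom}, it suffices to bound by $Kq^{-r-1}|U_T\cap C^\perp|$ the probability that
\[
w\notin U,\qquad w\cdot v_i=c\cdot v_i\ \ (1\le i\le r),\qquad w\cdot w=c\cdot c .
\]
These conditions imply $w-c\in U^\perp$. Hence $c\in U_T^\perp$, which has probability $|U_T\cap C^\perp|/|U_T|$.

Fix such a $c$. Choose $T_0\subseteq T$ of size $\min\{|T|,2r+1\}$ so that the projections of $U$ to $T_0$ and to $T$ have the same dimension. Fix the entries of $w$ outside $T_0$. Then $w|_{T_0}$ is confined to an affine subspace of density $|U_T|/|U|$, and excluding zero entries changes probabilities by a bounded factor. For even $q$ we have $|U|=q^{r+1}$ and are done. For odd $q$ we have $|U|=q^r$, and it suffices to show that the norm is not constant on this subspace, since the norm equation then gives a factor $2/q$.

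If $|T_0|=2r+1$, the subspace has dimension greater than $|T_0|/2$, so its direction is not totally isotropic. There remains the case where $r=1$ and $|T|=|S|\le2$, with $S$ the support of $v$. The claim is clear if $T\cap S=\emptyset$. If $T=S$ is a singleton, then $w\in U$. Otherwise the subspace is a line $w\cdot v=\beta$ in a plane. The norm is constant on it only if $v|_T$ is isotropic and $\beta=0$. But then $T=S$, and the line is $U$ itself.
\end{proof}

\section{Codes of Fixed Length}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T-main} for constant $n$]
Here $q\to\infty$ and $\lambda\asymp q^{t+k-n-1}$. Hence $t=n-k$ and $\lambda\asymp1/q$. Call a word $v\in B\cap C$ \emph{typical} if the following hold.
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] It has weight $t$.
\item[(ii)] If $a\ge1$, then $v\notin C^\perp$.
\item[(iii)] If $q$ is even, its nonzero entries are distinct, unless $t=2$ and all words of $C$ are isotropic.
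\end{enumerate}
Let $Y$ count the lines spanned by typical words. The lines violating any one condition have expected number $O(\Lambda/q)$. For (i) use \eqref{e-first}. For (ii), the hull has $q^{k-a}$ words, and by Lemma~\ref{L-first}(a) each lands in $B$ with probability $O(|B|q^{-n})$. For (iii) and $t\ge3$, a repeated entry and a prescribed norm are two independent linear conditions. For (iii) and $t=2$, a repeated entry makes $v$ isotropic, and $\pi(0)\le1/q$. Thus $\E Y\sim\lambda$. By \eqref{e-CS}, it remains to show that the expected number of pairs consisting of a typical line $\langle v\rangle$ and another line $\langle w\rangle$ counted by $X$ is $o(\lambda)$.

\smallskip\noindent
1) Suppose $w=v+c\one$ with $c\ne0$ and $q$ even. As $w$ has at least $k\ge2$ zeros, (iii) forces $t=k=2$ and all words to be isotropic. Then $C=\langle v,\one\rangle$ is self-dual of length $4$, and we are in the paired case. But the last coordinate of $w$ is $c$, so $w\notin B$. Hence all pairs are free.

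\smallskip\noindent
2) By Lemma~\ref{L-pairs}, the pairs with $\wt(w)<t$ contribute $O(q\lambda\cdot q^{-2})=o(\lambda)$.

\smallskip\noindent
3) Let $w$ have support $T$ of size $t$, and let $S$ be the support of $v$. If $U_T\cap C^\perp=0$, Lemma~\ref{L-ext} bounds the conditional expected number of such lines by $O(1/q)$. We claim that there are no such lines otherwise. If $v\in U_T\cap C^\perp$, then $a=0$ by (ii), so $k\le n/2\le t$. As $S\cap T=\emptyset$, we are in the paired case and $T=S^c$ contains the last coordinate, so $w\notin B$. If $q$ is even and $v+c\one\in U_T$ with $c\ne0$, then $T=S$ and $v$ is constant on $S$. By (iii), either $t=1$, or $t=2$ and all words are isotropic. In both cases every word of $C$ with support $T$ is a multiple of $v$.
\end{proof}

\section{Codes of Large Dimension}\label{S5}

In this section $k\to\infty$. The assumption $q\lambda\ge1/K$ gives $|B|\ge q^{n-k}/K$. Since $|B|\le2^nq^t$, we have
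\begin{equation}\label{e-t}
t\ge n-k-o(n)\qquad\text{if } q\to\infty .
\end{equation}
We distinguish three cases:
\[
\text{(I)}\ \ a\ge n/10;\qquad \text{(II)}\ \ a<n/10\text{ and $q$ is constant};\qquad \text{(III)}\ \ a<n/10\text{ and }q\to\infty.
\]
In (II) and (III) we have $k\le0.55n$. In (III) it follows that $t\ge0.44n$, and that the vectors of weight less than $0.43n$ form a negligible proportion of $B$. We say that sets $S_1,\dots,S_r$ \textbf{overlap} if $|S_i|\ge0.43n$ and $|S_i\cap S_j|\ge0.1n$ for all $i,j$.

\begin{lemma}\label{L-product}
In case (II) let $A_1=\dots=A_r=B$. In cases (I) and (III) let $A_i=V_{S_i}\subseteq B$, where in (III) the $S_i$ overlap. Put $\Xi=\prod_i(|A_i|q^{k-n})$. If $\mathcal A\subseteq\prod_iA_i$ consists of free tuples, then
\[
\E|\mathcal A\cap C^r|\le\prod_{i=1}^r\E|A_i\cap C|+o(\Xi).
\]
Equality holds if $\mathcal A$ omits a negligible proportion of $\prod_iA_i$. In case (III) with $a\ge1$, the tuples having a member in $C^\perp$ contribute $o(\Xi)$. These estimates are uniform in the $S_i$.
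\end{lemma}

\begin{proof}
By \eqref{e-contain} and Lemma~\ref{L-char}, the expectation is $(1+o(1))q^{R-rn}$ times the number of pairs $(x,v)\in C_0^r\times\mathcal A$ with $x$ free and $\Gamma(x)=\Gamma(v)$. Adding a negligible proportion of the tuples $x$ or $v$ changes this by $o(\Xi)$, and the non-free $x$ form such a proportion. If all $x\in C_0^r$ and all $v\in\prod_iA_i$ are allowed, then $q^{R-rn}$ times the number of pairs equals
\[
\Xi\sum_\Theta\E\chi_\Theta(v)\,\overline{\E\chi_\Theta(x)},
\]
with $x$ and $v$ uniform. The terms with $\Theta$ not mixed add up to the product of the corresponding expressions for $r=1$. This product is $\prod_i\E|A_i\cap C|+o(\Xi)$, as each factor is $O(|A_i|q^{k-n})$ by \eqref{e-first}. It remains to show that the mixed terms are negligible. In case (I) this is Lemma~\ref{L-char} for $D=C_0$.

In case (III), $\E\chi_\Theta(v)$ is a product over the coordinates. If $\theta_{ij}\ne0$ with $i\le j$, each coordinate in $S_i\cap S_j$ gives a factor $O(q^{-1/2})$. This is Lemma~\ref{L-char} with $m=1$, since excluding zero entries costs $O(1/q)$. So $\E\chi_\Theta(v)$ is negligible for every $\Theta\ne0$, and $\Gamma(v)$ takes each value with probability $(1+o(1))q^{-R}$. This also proves the claim about $C^\perp$, because the $x$ having a member in $C_0^\perp$ have proportion at most $rq^{-a}$.

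In case (II) we have $|B|\ge q^{0.45n}/K$. Hence, for a small constant $\delta>0$, the weight $j_i$ of $v_i$ lies in $[\delta n,(1-\delta)n]$ w.h.p. Condition on these weights. Then $v_i$ is distributed as a vector with independent entries, each uniform in $\F_q^*$ with probability $j_i/n$ and zero otherwise, conditioned on having weight $j_i$. That event has probability at least $1/(n+1)$. Fourier inversion in the weights gives
\[
|\E\chi_\Theta(v)|\le(n+1)^r\max_{|\omega_1|=\dots=|\omega_r|=1}|\E f(y)|^n,\qquad f(y)=\psi\Big(\sum_{i\le j}\theta_{ij}y_iy_j\Big)\prod_{i:\,y_i\ne0}\omega_i .
\]
Here $y\in\F_q^r$ takes every value with probability at least $1/K$. Let $\theta_{ij}\ne0$ with $i<j$, and let $e_i,e_j$ be unit vectors. Then
\[
\frac{f(se_i+e_j)f(0)}{f(se_i)f(e_j)}=\psi(s\theta_{ij}),
\]
which is a nontrivial root of unity for some $s$. So $f$ stays away from the constant functions, uniformly in $\omega$, and $|\E f|\le1-1/K$.
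\end{proof}

A \textbf{proper combination} of $v_1,\dots,v_r$ is a vector $c_0\one+\sum_ic_iv_i$ with at least two nonzero coefficients, where $c_0=0$ if $q$ is odd. A tuple in $B^r$ is \textbf{separated} if all its proper combinations have weight greater than $t$. It is then free, and the only elements of $B$ in $U$ are multiples of the $v_i$.

\begin{lemma}\label{L-sep}
Suppose $\lambda$ is bounded, and let $v$ be uniform in $B^r$. W.h.p.\ the supports of the $v_i$ are such that, conditionally on them, $v$ fails to be separated with negligible probability.
\end{lemma}

\begin{proof}
We may ignore the extra condition of the paired case. Suppose first that $t=o(n)$. Then w.h.p.\ all supports $S_i$ have size $t$ and $\sum_{i<j}|S_i\cap S_j|<t/4$. A proper combination then has weight greater than $3t/2$ if $c_0=0$, and at least $n-rt$ otherwise. So let $t\ge\delta n$ for a constant $\delta>0$.

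\smallskip\noindent
1) \emph{The size of the deviation.} We have $\mu=\PP(\Bin(n,1/q)\ge z)=O(q^{1-k})$. Since $z$ is a median of $\Bin(n,z/n)$, it follows that $m=z-n/q$ is positive. Put
\[
h(y)=(1+y)\log(1+y)-y,\qquad H=(n/q)\,h(mq/n).
\]
Let $\Delta$ be the relative entropy of $\Bin(n,z/n)$ with respect to $\Bin(n,1/q)$. Applying the data processing inequality to the event of being at least $z$ gives $\frac12\log(1/\mu)\le\Delta+\log2$. With $p=1/q$ and $x=m/n$ we have
\[
\Delta/n=p\,h(x/p)+(1-p)\,h\big(-x/(1-p)\big)\le p\,h(x/p)+2x^2\le5p\,h(x/p).
\]
Here we used $h(-y)\le y^2$ and $h(y)\ge y^2/(2+2y/3)$. Thus $H\ge(k/20)\log q$ for large $k$. On the other hand, $h(y)\le\min\{y\log(1+y),\,y^2/2\}$ gives $H\le m\log q$ and $H\le m^2q/n$. Therefore $m^2/z\to\infty$.

\smallskip\noindent
2) \emph{The supports.} Put $\xi(0)=1$ and $\xi(y)=-1/(q-1)$ for $y\ne0$. For $u\in V$ let $\rho(u)$ be the average of $\xi$ over the entries of $u$. Then $u$ has $n/q+(1-1/q)n\rho(u)$ zeros. So $\wt(u)\le t$ if and only if $\rho(u)\ge\rho$, where $\rho=m/((1-1/q)n)\le1-\delta$.

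Let $\eta=\delta/8$. For $j\le t$ we have $\Lambda_{j-1}/\Lambda_j\le n/(zq)=1-m/z$. So $v_i$ has more than $z+\eta m$ zeros with probability at most $e^{-\eta m^2/z}=o(1)$. Hence w.h.p.\ $\rho\le\rho(v_i)\le(1+\eta)\rho$ for all $i$, and we condition on such weights.

For $I\subseteq\{1,\dots,r\}$ let $\rho_I$ be the average over all coordinates $s$ of $\prod_{i\in I}\xi(v_{is})$. It depends only on the supports and has mean $\prod_{i\in I}\rho(v_i)$. A sum of $O(z)$ samples drawn without replacement from numbers in $[-1,1]$ has variance $O(z)$. Exposing the zero sets of the $v_i$ one at a time therefore shows that $n\rho_I$ has variance $O(z)=o(m^2)$. By Chebyshev's inequality, w.h.p.
\[
|\rho_I|\le(1+\eta)^2\rho^2+\eta\rho\le(1-\delta/2)\rho\qquad\text{whenever }|I|\ge2 .
\]
3) \emph{The entries.} Fix such supports, and let $u$ be a proper combination with $I=\{i\ge1\mid c_i\ne0\}$. Since $\xi(y)$ is the average of $\psi(sy)$ over $s\ne0$, we have $\E\rho(u)=\xi(c_0)\rho_I$. This is at most $(1-\delta/2)\rho$; for $|I|=1$ it is even negative. So $\wt(u)\le t$ requires the number of zeros of $u$ to exceed its mean by $\delta m/2$.

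This number is a sum of independent indicators, each constant or of mean at most $1/(q-1)$. Its variance is thus at most $\sigma^2=2n/q$. By Bennett's inequality \cite{BLM}, an excess of $s$ has probability at most $\exp(-\sigma^2h(s/\sigma^2))$. As $h(y)/y^2$ is decreasing, we get
\[
\PP(\wt(u)\le t)\le\exp(-\delta^2H/8)\le q^{-\delta^2k/160}.
\]
This is negligible, and there are at most $q^{r+1}$ combinations.
\end{proof}

In case (III), rare tuples with degenerate supports can be too likely to lie in $C$. We therefore take moments over a restricted set of tuples.

\begin{definition}
In cases (I) and (II), a tuple in $(B\cap C)^r$ is \textbf{admissible} if it is free. In case (III), it is admissible if the following hold.
\begin{enumerate}\setlength\itemsep{0em}
\item[(i)] Its supports overlap and have size at least $\min\{t,0.58n\}$.
\item[(ii)] Its proper combinations have weight greater than $0.57n$.
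\item[(iii)] If $a\ge1$, none of its members lies in $C^\perp$.
\end{enumerate}
Counting words up to scalars, let $Y_r$ be the number of admissible $r$-tuples and $Z_r$ the number of those that are also separated. Let $Y_r'$ be the number of pairs $(v,w)$ with $v$ an admissible $r$-tuple and $w\in(B\cap C)\setminus U$.
\end{definition}

\begin{proposition}\label{P-moments}\
\begin{enumerate}\setlength\itemsep{0em}
\item[(a)] We have $\E Y_r\le(1+o(1))\lambda^r$ and $\E Y_1\sim\lambda$. If $\lambda$ is bounded, then $\E Z_r\sim\lambda^r$.
\item[(b)] We have $\E Y_r'\le\lambda^r\big(\lambda+o(1+\lambda)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In case (II) this is immediate from Lemmas~\ref{L-product} and~\ref{L-sep}. In the other cases we sum Lemma~\ref{L-product} over the supports. By \eqref{e-first}, discarding supports that account for a proportion $o(1)$ of $B^r$ changes the sum of the main terms by $o(((q-1)\lambda)^r)$. Together with Lemma~\ref{L-sep}, this settles case (I).

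In case (III), the supports of a uniform tuple in $B^r$ w.h.p.\ satisfy (i) and $|S_i\cup S_j|\ge0.65n$ for $i\ne j$. For the sizes, note that the weights below $t$ have proportion $O(1/q)$ if $t\le0.6n$, and that the weights below $0.58n$ have negligible proportion otherwise. Given such supports, a proper combination has at most $0.35n$ forced zeros. It has $0.08n$ further zeros with probability at most $2^n(q-1)^{-0.08n}$. So (ii) fails with negligible probability. Condition (iii) is covered by Lemma~\ref{L-product}.

(b) In cases (I) and (II) we have $Y_r'=Y_{r+1}$. In case (III), let $T$ be the support of $w$. The pairs for which $S_1,\dots,S_r,T$ overlap contribute at most $(1+o(1))\lambda^{r+1}$ by Lemma~\ref{L-product}. For the others, condition on $xg=v$ as in Lemma~\ref{L-ext}, with $v$ admissible. By (a), it suffices to show that the conditional expected number of lines $\langle w\rangle$ is $o(1+\lambda)$.

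\smallskip\noindent
1) By Lemma~\ref{L-denom}, each $w\notin U$ lies in $C$ with conditional probability at most $Kq^{k-n+r+1}$. Hence the $w$ with $|T|<0.43n$ contribute $o(\lambda)$. From now on let $|T|\ge0.43n$.

\smallskip\noindent
2) The $w$ with $|T\cap S_i|<0.1n$ for some $i$ form a proportion $o(1)$ of $B$. By Lemma~\ref{L-ext}, those with $U_T\cap C^\perp=0$ contribute $o(\lambda)$.

\smallskip\noindent
3) Suppose $U_T\cap C^\perp\ne0$. By (ii), $U_T$ is one of the lines $\langle v_i\rangle$. So $T\cap S_i=\emptyset$, and $a=0$ by (iii). By (i) we have $|S_i|=t<0.58n$. Lemma~\ref{L-ext} bounds the contribution by $Kq\lambda$ times the proportion of such $w$ in $B$. The $w$ with $|T|<t$ have proportion $O(1/q)$, and only a fraction $o(1)$ of them avoid $S_i$. They contribute $o(\lambda)$.

Finally, let $|T|=t$, so that $t\le n/2$. Since $a=0$, we also have $k\le n/2$. If $t=n-k$, we are in the paired case, and $S_i$ and $T$ cannot be disjoint because both avoid the last coordinate. So $t\le n-k-1$. By \eqref{e-t} we have $t=n/2-o(n)$, whence $\binom{n-t}t=2^{o(n)}$ and $\binom nt=2^{n-o(n)}$. The contribution is therefore bounded both by
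\[
Kq\lambda\,2^{-n+o(n)}\qquad\text{and by}\qquad K\binom{n-t}tq^{t+k-n}\le2^{o(n)}/q .
\]
The first bound is $o(\lambda)$ if $q\le2^{n/2}$, and the second is $o(1)$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main} for $k\to\infty$]
By Proposition~\ref{P-moments} and Lemma~\ref{L-pairs},
\[
\E(XY_1)\le\E Y_1+\E Y_1'+Kq^{3-k}\lambda^2\le(1+o(1))(\lambda+\lambda^2).
\]
So \eqref{e-CS} gives $\PP(X>0)\ge(1-o(1))\lambda/(1+\lambda)$. This suffices if $\lambda\to0$ or $\lambda\to\infty$.

Let $\lambda\to\lambda_0\in(0,\infty)$. We have $Z_1\le X$ and $Z_{r+1}\le(X-r)Z_r\le Y_r'$, and all these variables are integers. By Proposition~\ref{P-moments}, the two sides of each inequality differ in expectation by $o(1)$, so they agree w.h.p. By induction, $Z_r=X(X-1)\cdots(X-r+1)$ w.h.p.

For $A>r$, the contribution of the event $X>A$ to $\E Z_r$ is at most $\E Y_r'/(A-r)$. Since $Z_r\le X^r$, the variables $Z_r$ are uniformly integrable. The variables $X$ are tight, and every subsequential limit therefore has factorial moments $\lambda_0^r$. These moments determine the Poisson law.
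\end{proof}

\section{Long Codes of Fixed Dimension}\label{S6}

In the remaining case $k\ge2$ is constant and $n,q\to\infty$. The estimate \eqref{e-t} still holds, so $\lambda\sim\Lambda\sim q^{k-1}\mu_n$, where $\mu_i=\PP(\Bin(i,1/q)\ge z)$. In particular $\mu_n\ge q^{-k}/K$.

Choose a free tuple $x_1,\dots,x_{k'}$ that spans $C_0$ together with $J\cap C_0$. Thus $k'=k-1$ if $q$ is even and $\one\in C_0$, and $k'=k$ otherwise. Let $G$ be the matrix with rows $x_ig$. The lines of $C$ other than $J$ correspond to the hyperplanes of $\F_q^{k'}$: the affine ones if $k'=k-1$, and the linear ones otherwise. The zeros of a word are the columns of $G$ lying on its hyperplane. There are $M\sim q^{k-1}$ such hyperplanes.

Put $L=k(k+1)+1$ and $n'=n-L$. Call a hyperplane \textbf{heavy} if it contains at least $z$ of the first $n'$ columns. Let $X'\le X$ be the number of heavy hyperplanes. The \textbf{independent model} is the one in which these $n'$ columns are independent and uniform in $\F_q^{k'}$.

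\begin{lemma}\label{L-transfer}
If an event depending on the first $n'$ columns has probability $p$ in the independent model, then it has probability $(1+o(1))p+o(\lambda q^{-k})$ for $G$. Moreover, $\mu_{n'}\sim\mu_n$ and $\E(X-X')=o(\lambda)$. The error $o(\lambda q^{-k})$ is also $o(1)$.
\end{lemma}

\begin{proof}
The matrix $G$ is uniform among the free tuples with a fixed Gram matrix. Apply Lemma~\ref{L-char} with $m=n$, and with $m=L$ to count the choices for the last $L$ columns. Each $k'\times n'$ matrix then occurs with probability at most $(1+o(1))q^{-k'n'}$, with equality if its rows are free. The matrices whose rows are not free form a negligible proportion. As $\lambda\ge1/(Kq)$, this gives the stated error.

For fixed $\delta>0$, the probability of at least $\delta n$ successes in $n$ trials is at most $2^nq^{-\delta n}=o(\mu_n)$. So, given at least $z$ successes, w.h.p.\ none occurs among the last $L$ trials. Hence $\mu_{n'}\sim\mu_n$, and $\E X'=(1+o(1))M\mu_{n'}+o(\lambda)\sim\lambda$.
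\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main} for constant $k$ and $n\to\infty$]
By Lemma~\ref{L-transfer}, it suffices to prove the theorem for $X'$ in the independent model. There, the events that two distinct hyperplanes are heavy are independent, or negatively correlated if the hyperplanes are parallel. Thus $\E X'^2\le\E X'+(\E X')^2$. By \eqref{e-CS}, this settles the cases $\lambda\to0$ and $\lambda\to\infty$. Let $\lambda\to\lambda_0\in(0,\infty)$.

\smallskip\noindent
1) We have $1/K\le q^{k-1}\mu_n\le n^zq^{k-1-z}$ and $z-k+1\ge z/k$. Hence $q=O(n^k)$. For a large constant $K_0$, put
\[
D=K_0\big(\log q+\sqrt{(n/q)\log q}\,\big)=o(\sqrt n).
\]
Let $Q_i$ have law $\Bin(i,1/q)$, with $i\le n$. Bernstein's inequality \cite{BLM} gives $\PP(Q_i-i/q>D)\le q^{-2k-2}$. Splitting according to this event and using the Cauchy--Schwarz inequality, we obtain
\[
\E\big[(Q_i-i/q)\,1_{Q_i\ge z}\big]\le D\mu_n+\sqrt{n/q}\;q^{-k-1}\le2D\mu_n .
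\]
The left side equals $i(1-1/q)(\mu_i-\mu_{i-1})$. With $s=\lceil\sqrt n\,\rceil$ it follows that
\begin{equation}\label{e-stable}
\mu_{n'}-\mu_{n'-s}=o(\mu_n),\qquad \E[Q_{n'}-n'/q\mid Q_{n'}\ge z]=o(s).
\end{equation}
2) Fix a hyperplane $H$, and let $Q$ be the number of columns on it. Put $Q^*=Q$ if $Q\ge z$. Otherwise let $Q^*$ be an independent sample of $Q_{n'}$ conditioned to be at least $z$. Order the columns at random, and replace the first $Q^*-Q$ columns not on $H$ by independent uniform points of $H$. The new columns follow the independent model conditioned on $H$ being heavy. Let $X_H$ be the number of other heavy hyperplanes after the replacement.

By \eqref{e-stable} we have $\E(Q^*-Q)=o(s)$. So w.h.p.\ all replaced columns are among the first $s$ in the random order. The expected number of hyperplanes that cease to be heavy when these $s$ columns are deleted is $M(\mu_{n'}-\mu_{n'-s})=o(1)$. Also, w.h.p.\ $H$ was not heavy before the replacement. Hence $X_H\ge X'$ w.h.p.

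As $\E X'^2$ is bounded, this gives $\E(X'-X_H)^+=o(1)$. But $\E X_H\le\E X'$ by the correlation property above. So $X_H=X'$ w.h.p., uniformly in $H$. For each $j\ge0$ we conclude that
\[
(j+1)\,\PP(X'=j+1)=\sum_H\mu_{n'}\,\PP(X_H=j)=\lambda_0\,\PP(X'=j)+o(1).
\]
Together with tightness, this shows that $X'$ converges to a Poisson variable with mean $\lambda_0$. The proof of Theorem~\ref{T-main} is complete.
\end{proof}

\section{Density Results and Comparisons}\label{S7}

The set $\Sigma_q(n,k,\ell)$, which we assume to be nonempty, is a union of orbits. Since Theorem~\ref{T-main} is uniform, we may average it over these orbits. By \eqref{e-first} and Lemma~\ref{L-first}(b), we have $\lambda\sim\varepsilon\Lambda$ on every orbit under the hypotheses of the next statement.

\begin{corollary}\label{C-all}
Let $q^{k-1}\to\infty$ and $3\le t\le n-k$. Assume that $q\to\infty$, or that $q\ge4$ and $t\to\infty$. Then, uniformly in $\ell$,
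\[
\frac{|\{C\in\Sigma_q(n,k,\ell)\mid d(C)\le t\}|}{|\Sigma_q(n,k,\ell)|}\sim1-\exp\Big(-\varepsilon\,q^{k-n}\sum_{j=1}^t\binom nj(q-1)^{j-1}\Big).
\]
\end{corollary}

For fixed length the term $j=t$ dominates. This answers (Q1) and (Q2).

\begin{corollary}
Fix $n$, $k\ge2$, $\ell$ and $4\le d\le n-k+1$. As $q\to\infty$,
\[
\frac{|\{C\in\Sigma_q(n,k,\ell)\mid d(C)\le d-1\}|}{|\Sigma_q(n,k,\ell)|}\sim
\begin{cases}\dfrac12\dbinom n{n/2}q^{-1}&\text{if }\ell=k=d-1=n/2,\\[2.5ex]
\dbinom n{d-1}q^{d+k-n-2}&\text{otherwise.}\end{cases}
\]
\end{corollary}

For $d\in\{2,3\}$ the same formula holds on each orbit after multiplication by the limit of $\tau_{d-1}$ given in Lemma~\ref{L-first}(c). If that limit is zero, the orbit contains no code of distance less than $d$.

Next we let the length vary arbitrarily with $q$.

\begin{corollary}
As $q\to\infty$, uniformly in $n\ge5$, $2\le k\le n-2$ and $\ell$, the proportion of codes in $\Sigma_q(n,k,\ell)$ that are not MDS is asymptotic to
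\[
1-\exp\Big(-\frac1{2q}\binom nk\Big)\ \text{ if }\ell=k=n/2,\qquad\text{and to}\qquad 1-\exp\Big(-\frac1q\binom nk\Big)\ \text{ otherwise.}
\]
\end{corollary}

\begin{proof}
Take $t=n-k$. If $t=2$, then $k>n/2$ and so $a\ge1$. Hence $\lambda\sim\varepsilon\Lambda$ in all cases by Lemma~\ref{L-first}. If $\binom nk/q$ is bounded, then $n^2=O(q)$ and $\Lambda\sim\Lambda_t\sim\binom nk/q$. If $\binom nk/q\to\infty$ and $q\ge n/2$, then $\Lambda_t\to\infty$. If $q<n/2$, there are no MDS codes, since these satisfy $n\le q+\min\{k,n-k\}-1$ \cite[Ch.~11]{MS}.
\end{proof}

\begin{remark}
For $q\in\{2,3\}$ the norm of a word is its weight modulo $q$, so $\tau_j=q\,\pi(j\bmod q)$ and $\lambda$ can depend on the orbit. For self-orthogonal codes with $k\to\infty$, Theorem~\ref{T-main} holds with
\[
\lambda=q^{k-n+1}\sum_{1\le j\le t,\ q\mid j}\binom nj(q-1)^{j-1}.
\]
This gives the limiting distribution of the minimum distance of binary and ternary self-dual codes.
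\end{remark}

\begin{remark}
The hypothesis $q^{k-1}\to\infty$ cannot be dropped. If $q$ and $k\ge2$ are fixed and $t=n-k$, then $\PP(d(C)\le t)=1$ for large $n$, while $\lambda\le q^k$. For $k=1$ the probability is simply $\E W$.
\end{remark}

In the range of Corollary~\ref{C-all}, therefore, the hull has no asymptotic influence on the minimum distance, with one exception: when MDS codes are dense, a self-dual code is half as likely to fail to be MDS as a code with any other hull dimension.

\end{document}
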